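\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Teichm\"uller spaces of laminations]{Teichm\"uller spaces of Riemann surface laminations\\ and their Kobayashi metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sullivan's Teichm\"uller space of a compact lamination by hyperbolic Riemann surfaces carries a complex structure and a Teichm\"uller distance. We prove that this distance equals the Kobayashi distance for every such lamination. No condition is imposed on the transversals, on the topology of the leaves, or on the existence of an invariant transverse measure. This extends the theorem of Royden and Gardiner for Riemann surfaces and that of \v Sari\'c for the universal hyperbolic solenoid, and it applies to the Teichm\"uller space of expanding circle maps. The proof transplants a holomorphic disk from the lamination to ordinary Riemann surfaces built from approximate orbits of a free group.
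\end{abstract}

\maketitle

\section{Introduction}

A Teichm\"uller space has two natural distances. One measures the quasiconformal distortion between complex structures, and the other is determined by the holomorphic disks in the space. Royden \cite{Ro} discovered that they agree for closed Riemann surfaces, and Gardiner \cite{Ga} extended this to the infinite dimensional case. Earle, Kra and Krushkal \cite{EKK} later derived the equality from an equivariant form of S\l odkowski's extension theorem for holomorphic motions \cite{Sl}. The equality makes every holomorphic map between Teichm\"uller spaces non-expanding. It is therefore one of the first questions to arise for any new kind of Teichm\"uller space; see \cite{EGL} for the space of asymptotically conformal classes.

Sullivan \cite{Su1,Su2} introduced the Teichm\"uller space $T(\LL)$ of a compact Riemann surface lamination $\LL$ in his work on renormalization. Its points are represented by complex structures on the leaves that vary continuously in the transverse direction. When the leaves are hyperbolic, $T(\LL)$ is realized as a bounded domain in a Banach space. It is infinite dimensional as soon as one leaf is simply connected (see \cite{De}). Examples come from foliations of closed manifolds, from towers of coverings, and from expanding maps (see \cite{AL,Gh,Su2}).

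In this paper, we settle the problem of whether the Teichm\"uller distance of $T(\LL)$ is its Kobayashi distance. The closest earlier result is due to \v Sari\'c \cite{Sa}, who proved the equality for the universal hyperbolic solenoid. In that case, the Teichm\"uller spaces of closed surfaces form a dense subset of $T(\LL)$. A general lamination comes with no such surfaces and need not have an invariant transverse measure, and to our knowledge the general case has remained open. Applying the classical theorem to each leaf is not sufficient. Indeed, a theorem of McMullen \cite{Mc} shows that the Teichm\"uller norm on a lamination can be strictly larger than the supremum of the norms on its leaves (Remark \ref{leafwise}).

Section 2 fixes the notation and expresses differentials on $\LL$ as functions on a compact space with an action of the M\"obius group. In Section 3, we show that a path of Schwarzian derivatives starting at the origin stays in the universal Teichm\"uller space if it is close to a fixed bounded part of that space on every large hyperbolic disk (Theorem \ref{local}). In Section 4, we approximate an action of a free group on a compact space, together with a separable space of measures, by actions on countable sets (Theorem \ref{model}). For invariant measures, such approximations are familiar from the work of Bowen \cite{Bo} and of Elek and Lippner \cite{EL}. We remove the invariance by means of the Maharam extension \cite{Ma}.

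These results are combined in Section 5. We transplant a holomorphic disk in $T(\LL)$ to the Teichm\"uller spaces of coverings of the thrice-punctured sphere, and we transplant a linear functional supporting its derivative at the same time. This gives the sharp Schwarz lemma for the Teichm\"uller norm (Theorem \ref{schwarz}). In Section 6, we deduce our main result: \emph{for every compact lamination by hyperbolic Riemann surfaces, the Teichm\"uller and Kobayashi distances coincide, and so do their infinitesimal forms} (Theorem \ref{main}). It follows that biholomorphic maps between these spaces are isometries (Corollary \ref{isometry}), and that the distance does not change if measurable deformations that are transversally continuous in measure are admitted (Corollary \ref{rough}).

One reason for working without an invariant transverse measure is the lamination that Sullivan attached to expanding maps of the circle, which has none. Our theorem shows that the Teichm\"uller distance on this space of dynamical systems is determined by its complex structure (Corollary \ref{expanding}).

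\section{Preliminaries}

We collect here what is needed on the universal Teichm\"uller space (see \cite{GL,Na}) and on laminations (see \cite{Ca,Gh,Su2}).

Let $G$ be the group of conformal automorphisms of the unit disk $\D$, and let $\mathbb S=\partial\D$. The hyperbolic distance is normalized by $d_{\D}(0,\zeta)=\artanh|\zeta|$, and $B(\zeta,R)$ is the closed hyperbolic disk with center $\zeta$ and radius $R$. We write $\Delta$ for the unit disk when it serves as a parameter space. The group $G$ acts on $L^\infty(\D)$ by $g^*\mu=(\mu\circ g)\overline{g'}/g'$. For $\mu$ in the open unit ball $M(\D)$ of $L^\infty(\D)$, let $f^\mu$ be the quasiconformal self-map of $\D$ with complex dilatation $\mu$ that fixes $1,i,-1$. Let $f_\mu$ be a quasiconformal self-map of the sphere with complex dilatation $\mu$ on $\D$ and $0$ elsewhere.

It is convenient to write the Bers projection in the form
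$$
\Psi(\mu)(\zeta)=-\frac12(1-|\zeta|^2)^2\,\bar\zeta^{-4}\,\mathcal S(f_\mu)(1/\bar\zeta)\qquad(\zeta\in\D),
$$
where $\mathcal S$ is the Schwarzian derivative. Its values lie in the closed subspace $H\subset L^\infty(\D)$ of harmonic Beltrami differentials, that is, of bounded functions $(1-|\zeta|^2)^2\overline{q(\zeta)}$ with $q$ holomorphic. The map $\Psi:M(\D)\to H$ is holomorphic and open, commutes with $G$, and satisfies $\|\Psi(\mu)\|_\infty\leqslant3$. We have $\Psi(\mu)=\Psi(\mu')$ if and only if $f^\mu=f^{\mu'}$ on $\mathbb S$. By Ahlfors and Weill \cite{AW},
\begin{equation}\label{AW}
\Psi(\psi)=\psi\qquad(\psi\in H,\ \|\psi\|_\infty<1).
\end{equation}
The universal Teichm\"uller space is $T=\Psi(M(\D))$. For $0\leqslant k<1$, we put
$$
T_k=\{\Psi(\mu)\mid\|\mu\|_\infty\leqslant k\}.
$$

The derivative of $\Psi$ at the origin is the projection $P:L^\infty(\D)\to H$ given by
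$$
P\mu(\zeta)=\frac3\pi(1-|\zeta|^2)^2\int_\D\frac{\mu(w)}{(1-\bar\zeta w)^4}\,dA(w),
$$
where $dA$ is the Euclidean area element. It commutes with $G$. Evaluating at $\zeta=0$ and using this equivariance, we obtain $\|P\|\leqslant3$ and
\begin{equation}\label{kernel}
|P\mu(\zeta)|\leqslant3\sup_{B(\zeta,s)}|\mu|+3(1-\tanh^2s)\|\mu\|_\infty\qquad(s>0).
\end{equation}

By Tukia \cite{Tu}, the Teichm\"uller space of a discrete subgroup $\Gamma\subset G$ is the set of $\Gamma$-invariant elements of $T$. Hence the lifting theorem of Earle, Kra and Krushkal \cite{EKK} takes the following form. Its last sentence follows from the Schwarz lemma.

\begin{theorem}\label{lifting}
Let $\Gamma\subset G$ be discrete, and let $\lambda\mapsto\psi_\lambda$ be a holomorphic map of $\Delta$ into $T$ with $\Gamma$-invariant values and $\psi_0=0$. Then there is a holomorphic map $\lambda\mapsto\mu_\lambda$ of $\Delta$ into $M(\D)$ with $\Gamma$-invariant values such that $\mu_0=0$ and $\Psi(\mu_\lambda)=\psi_\lambda$. In particular, $\psi_\lambda\in T_{|\lambda|}$, and the derivative of $\psi_\lambda$ at $0$ equals $P\kappa$ for some $\Gamma$-invariant $\kappa$ with $\|\kappa\|_\infty\leqslant1$.
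\end{theorem}

By a \emph{$G$-space} we mean a metrizable space $X$ with a continuous right action of $G$. Put $e_\theta(w)=e^{i\theta}w$ and $g_\zeta(w)=(w+\zeta)/(1+\bar\zeta w)$. A \emph{Beltrami differential on $X$} is a bounded Borel function $u:X\to\mathbb C$ satisfying $u(xe_\theta)=e^{-2i\theta}u(x)$. It determines the functions $u_x(\zeta)=u(xg_\zeta)$ on $\D$, for which
$$
u_{xg}=g^*u_x,\qquad u_x(0)=u(x).
$$
We call $u$ \emph{smooth} if $x\mapsto u_x$ is a continuous map into $C^\infty(\D)$, and \emph{harmonic} if $u_x\in H$ for all $x$. A continuous harmonic differential is smooth by the Cauchy estimates.

Let $dg$ be the Haar measure of $G$ whose image under $g\mapsto g(0)$ is $(1-|\zeta|^2)^{-2}dA$. It is invariant on both sides. For a bounded Borel function $u$ on $X$, we set
$$
Pu(x)=\int_Gp(g)u(xg)\,dg,\qquad Qu(x)=\frac1{2\pi}\int_0^{2\pi}e^{2i\theta}u(xe_\theta)\,d\theta,
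$$
where $p(g)=\frac3\pi g'(0)^2$. Then $\|p\|_{L^1(G)}=3$, the operator $Q$ projects onto the Beltrami differentials, and $PQ=QP=P$. If $u$ is a Beltrami differential, then $(Pu)_x=P(u_x)$. Thus $P$ is a projection onto the harmonic differentials, and it preserves continuity.

Let $\Omega$ be a compact $G$-space. We denote by $H(\Omega)\subset C(\Omega)$ the Banach space of continuous harmonic differentials. The \emph{Teichm\"uller norm} of $\nu\in H(\Omega)$ is
$$
\|\nu\|_T=\inf\{\|\mu\|_\infty\mid\mu\text{ is a smooth Beltrami differential},\ P\mu=\nu\}.
$$

\begin{lemma}\label{quotient}
$\|\nu\|_T=\inf\{\|u\|_\infty\mid u\in C(\Omega),\ Pu=\nu\}$.
\end{lemma}

\begin{proof}
Take $u\in C(\Omega)$ with $Pu=\nu$, and let $\varepsilon>0$. If $\phi$ is a smooth probability density on $G$ supported close enough to the identity, then $u_1(\omega)=\int_G\phi(g)u(\omega g)\,dg$ satisfies $\|u_1-u\|_\infty<\varepsilon$. The Beltrami differential $\mu=Qu_1+P(u-u_1)$ is smooth, and it satisfies $P\mu=\nu$ and $\|\mu\|_\infty\leqslant\|u\|_\infty+3\varepsilon$. The opposite inequality is trivial.
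\end{proof}

A compact Riemann surface lamination $\LL$ is a compact metrizable space with charts of the form (disk)$\times$(transversal) whose transition maps preserve the disks and are holomorphic on them. We always assume that all leaves are hyperbolic. An object on $\LL$ is called smooth if its leafwise derivatives of all orders exist and are continuous in the charts. By Candel's theorem \cite{Ca}, the leafwise hyperbolic metric is smooth. Hence the set $\Omega$ of all holomorphic universal coverings $\omega$ of leaves by $\D$ is identified with the unit tangent bundle of $\LL$, and it is a compact $G$-space under $\omega g=\omega\circ g$. Through $\mu_\omega=\omega^*\mu$, the smooth Beltrami differentials on $\LL$ are exactly those on $\Omega$.

We recall the definition of the Teichm\"uller space from \cite{Su1,Su2}. Let $M(\LL)$ be the set of smooth Beltrami differentials with $\|\mu\|_\infty<1$. By the regularity and continuous dependence of solutions of the Beltrami equation \cite{AB,ES}, each $\mu\in M(\LL)$ defines a new Riemann surface lamination $\LL^\mu$ with the same smooth structure. We write $\mu\sim\mu'$ if $\Psi(\mu_\omega)=\Psi(\mu'_\omega)$ for all $\omega\in\Omega$. Then $T(\LL)=M(\LL)/{\sim}$, and the Teichm\"uller distance is
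$$
d_T(\tau_1,\tau_2)=\inf\Big\{\artanh\Big\|\frac{\mu_1-\mu_2}{1-\overline{\mu_2}\mu_1}\Big\|_\infty\ \Big|\ \mu_1\in\tau_1,\ \mu_2\in\tau_2\Big\}.
$$
If $\mu\sim\mu'$, the maps $(f^{\mu'_\omega})^{-1}\circ f^{\mu_\omega}$ are the identity on $\mathbb S$ and descend to a diffeomorphism of $\LL$. This diffeomorphism carries the one structure to the other and preserves every equivalence class. Therefore one of the two representatives may be fixed in the above infimum, and $d_T$ satisfies the triangle inequality.

The Bers embedding $\beta:T(\LL)\to H(\Omega)$ is defined by $\beta([\mu])_\omega=\Psi(\mu_\omega)$. It identifies $T(\LL)$ with a bounded domain, and this gives the complex structure. A bounded map from $\Delta$ into $C(\Omega)$ is holomorphic as soon as all its point evaluations are. Thus we have the criterion
\begin{equation}\label{criterion}
\begin{split}
&\tau:\Delta\to T(\LL)\text{ is holomorphic if and only if}\\
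&\lambda\mapsto\beta(\tau(\lambda))_\omega\in T\text{ is holomorphic for every }\omega\in\Omega.
\end{split}
\end{equation}
Replacing $\LL$ by $\LL^\mu$ moves the base point to $[\mu]$ and does not affect $d_T$. For each $\omega$, this replacement acts on $T$ by a right translation, which is biholomorphic. By \eqref{criterion}, it does not affect the holomorphic disks either. The Kobayashi distance $d_K$ is the largest pseudo-distance on $T(\LL)$ for which every holomorphic map from $(\Delta,d_\D)$ is non-expanding.

\section{Membership in the Bers embedding is a local condition}

The differentials that we construct later are not close to a known point of $T$ in the norm. They are close to points of $T$ only on large disks, and the point depends on the disk. This section shows that such information is enough. The idea of examining a Schwarzian derivative through its M\"obius translates in the locally uniform topology appears in Thurston \cite{Th}.

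\begin{definition}
An element $\psi\in H$ is \emph{$(R,\delta)$-near $T_k$} if for every $g\in G$ there is $\psi'\in T_k$ such that $|g^*\psi-\psi'|\leqslant\delta$ on $B(0,R)$.
\end{definition}

For $\psi=\Psi(\mu)\in T$ and $f=f^\mu|_{\mathbb S}$, we define
$$
c(\psi)=\left|\log\frac{|f(1)-f(i)|\,|f(-1)-f(-i)|}{|f(i)-f(-1)|\,|f(-i)-f(1)|}\right|.
$$
By the M\"obius invariance of the cross-ratio, $c(g^*\psi)$ is given by the same formula with $f\circ g$ in place of $f$.

\begin{proposition}\label{compact}
In the topology of locally uniform convergence, $T_k$ is compact and $c$ is continuous on $T_k$.
\end{proposition}

\begin{proof}
Let $\psi_n=\Psi(\mu_n)$ with $\|\mu_n\|_\infty\leqslant k$, and normalize $f_{\mu_n}$ at three points. Along a subsequence, $f_{\mu_n}$ converges uniformly to $f_\mu$ for some $\mu$ with $\|\mu\|_\infty\leqslant k$, and $f^{\mu_n}$ converges uniformly on $\overline\D$ to a normalized quasiconformal map $f$. The maps $f_{\mu_n}\circ(f^{\mu_n})^{-1}$ are conformal on $\D$, and hence so is $f_\mu\circ f^{-1}$. Thus $f=f^\mu$. Along this subsequence, $\psi_n\to\Psi(\mu)$ locally uniformly and $c(\psi_n)\to c(\Psi(\mu))$. Both assertions follow.
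\end{proof}

\begin{theorem}\label{local}
For every $k<1$, there are $R,\delta>0$ with the following property. If $t\mapsto\psi_t$ $(0\leqslant t\leqslant1)$ is a norm-continuous path in $H$ such that $\psi_0=0$ and every $\psi_t$ is $(R,\delta)$-near $T_k$, then $\psi_1\in T$.
\end{theorem}

\begin{proof}
Put $b=1+\max_{T_k}c$. In the half-plane model, every quadruple $(x-t,x,x+t,\infty)$ with $t>0$ corresponds to the image of $(1,i,-1,-i)$ under an element of $G$. Hence a bound for $\sup_gc(g^*\psi)$ is a bound for the quasisymmetry constant of the boundary map. By Beurling and Ahlfors \cite{BA}, there is $k_1\in[k,1)$ such that
\begin{equation}\label{BA}
\psi\in T,\quad\sup_{g\in G}c(g^*\psi)\leqslant b\quad\Longrightarrow\quad\psi\in T_{k_1}.
\end{equation}
Fix $k_2\in(k_1,1)$. By Proposition \ref{compact}, $c$ is uniformly continuous on $T_{k_2}$. We can therefore choose $R$ and $\delta$ so that $|c(\psi)-c(\psi')|\leqslant1$ whenever $\psi,\psi'\in T_{k_2}$ and $|\psi-\psi'|\leqslant\delta$ on $B(0,R)$. The set $T_{k_2}$ is $G$-invariant. Hence \eqref{BA} shows that an element of $T_{k_2}$ which is $(R,\delta)$-near $T_k$ belongs to $T_{k_1}$.

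Let $I=\{t\in[0,1]\mid\psi_t\in T_{k_1}\}$. This set contains $0$ and is closed by Proposition \ref{compact}. Since $\Psi$ is an open map, $T_{k_2}$ is a neighborhood of $T_{k_1}$ in $H$. The preceding paragraph then implies that $I$ is open. Thus $I=[0,1]$.
\end{proof}

\section{Countable models for actions of a free group}

Let $F$ be a free group with a finite basis $\Sigma$, acting on the right by homeomorphisms on a compact metric space $(\Omega,d)$. For a complex Borel measure $\eta$ on $\Omega$, we write $\eta\gamma$ for its push-forward by $\omega\mapsto\omega\gamma$. We use the same notation for other actions, and we regard integrable functions as measures. The norm of a measure is its total variation.

Let $E\ne\{0\}$ be a separable, closed, $F$-invariant space of complex measures on $\Omega$. Summing the translates of the total variations of a dense sequence with suitable weights, we obtain a probability measure $\sigma$ such that $E\subset L^1(\sigma)$ and $\sigma\gamma$ is equivalent to $\sigma$ for all $\gamma\in F$.

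We first pass to an invariant measure, following Maharam \cite{Ma}. For $s\in\Sigma$, let $\rho_s$ be a positive finite Borel version of $d(\sigma s)/d\sigma$. On $W=\Omega\times(0,\infty)$, we define an action of $F$ by
$$
(\omega,t)s=(\omega s,\,t\rho_s(\omega s))\qquad(s\in\Sigma).
$$
It preserves the measure $\widetilde\sigma=\sigma\times dt$. For $L>0$, we define a linear isometry $\iota_L:E\to L^1(\widetilde\sigma)$ by
$$
\iota_L\eta(\omega,t)=\frac{d\eta}{d\sigma}(\omega)\,\frac{\mathbf 1_{[1,e^L]}(t)}{Lt}.
$$
The projection $W\to\Omega$ pushes $\iota_L\eta$ forward to $\eta$.

\begin{lemma}\label{maharam}
For $\eta\in E$ and $s\in\Sigma$, we have $\|(\iota_L\eta)s-\iota_L(\eta s)\|\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The density of $\eta s$ with respect to $\sigma$ is $v(\omega)=\frac{d\eta}{d\sigma}(\omega s^{-1})\rho_s(\omega)$. Hence
$$
\big((\iota_L\eta)s-\iota_L(\eta s)\big)(\omega,t)=\frac{v(\omega)}{Lt}\Big(\mathbf 1_{[1,e^L]}\big(t/\rho_s(\omega)\big)-\mathbf 1_{[1,e^L]}(t)\Big).
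$$
Its norm is $2\int_\Omega|v|\min\{1,|\log\rho_s|/L\}\,d\sigma$, which tends to $0$ by dominated convergence.
\end{proof}

We next replace the measure-preserving action by permutations, using the counting construction found in \cite{Bo,EL}. It will be essential that condition (1) below holds at all points, with no exceptional set. For this reason we allow the models to be infinite.

\begin{theorem}\label{model}
There are countable right $F$-sets $Z_n$, maps $a_n:Z_n\to\Omega$, and linear maps $J_n:E\to\ell^1(Z_n)$ of norm at most $1$ such that, for all $\gamma\in F$, $\eta\in E$ and $u\in C(\Omega)$, the following hold as $n\to\infty$:
\begin{enumerate}
\item $\sup_{z\in Z_n}d(a_n(z\gamma),a_n(z)\gamma)\to0$;
\item $\|(J_n\eta)\gamma-J_n(\eta\gamma)\|\to0$;
\item $\sum_{z\in Z_n}J_n\eta(z)\,u(a_n(z))\to\int_\Omega u\,d\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set of $\gamma$ for which (1) holds is a subgroup of $F$, by uniform continuity. The same is true of the set of $\gamma$ for which (2) holds for all $\eta$. Moreover, $E$ and $C(\Omega)$ are separable. It therefore suffices to take $\varepsilon>0$ and finite sets $E_0\subset E$, $U\subset C(\Omega)$, and to construct one triple $(Z,a,J)$ for which the three errors are less than $\varepsilon$ whenever $\gamma\in\Sigma$, $\eta\in E_0$ and $u\in U$.

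By Lemma \ref{maharam}, we fix $L$ so that $\|(\iota_L\eta)s-\iota_L(\eta s)\|<\varepsilon/2$ for $\eta\in E_0$ and $s\in\Sigma$. Let $0<\delta<\varepsilon/4$. We partition $W_L=\Omega\times[1,e^L]$, up to a null set, into a finite family $\mathcal P$ of Borel sets of positive measure whose projections to $\Omega$ have diameter less than $\delta$. Let $v_\eta$ be the function which equals the mean value $v_\eta(A)$ of $\iota_L\eta$ on each $A\in\mathcal P$ and vanishes outside $W_L$. We take the partition so fine that
$$
\|v_\eta-\iota_L\eta\|<\delta\qquad(\eta\in E_0\cup E_0\Sigma).
$$

Let $N$ be a large integer. For each $A\in\mathcal P$, take a set $Z_A$ of $\lceil N\widetilde\sigma(A)\rceil$ points. We let $a$ be constant on $Z_A$, with a value $\omega_A$ in the projection of $A$. For $s\in\Sigma$ and $A,B\in\mathcal P$, put
$$
N^s_{A,B}=\lfloor N\widetilde\sigma(As\cap B)\rfloor.
$$
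The invariance of $\widetilde\sigma$ gives $\sum_BN^s_{A,B}\leqslant\#Z_A$ and $\sum_AN^s_{A,B}\leqslant\#Z_B$. We can thus draw $N^s_{A,B}$ arrows labeled $s$ from $Z_A$ to $Z_B$, for all $A$ and $B$, so that each point has at most one incoming and at most one outgoing arrow with each label. Wherever an arrow is missing, we attach it with a new vertex at its other end, and we repeat this indefinitely. The resulting countable set $Z$ of vertices carries a right action of $F$. The added arrows form trees, each attached at a single original vertex. Hence $a$ extends uniquely to $Z$ so that $a(zs)=a(z)s$ along every added arrow. Finally, we set
$$
J\eta=\frac1{\#Z_A}\int_A\iota_L\eta\,d\widetilde\sigma\quad\text{on }Z_A,
$$
and $J\eta=0$ at the added vertices. Clearly $\|J\|\leqslant1$.

If an original arrow labeled $s$ runs from $Z_A$ to $Z_B$, then $As\cap B\neq\emptyset$. Thus there is $\omega$ with $d(\omega,\omega_A)<\delta$ and $d(\omega s,\omega_B)<\delta$. By the uniform continuity of $s$, the error in (1) is less than $\varepsilon$ if $\delta$ is small. The error in (3) is at most
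$$
\|\eta\|\sup\{|u(\omega)-u(\omega')|\mid d(\omega,\omega')<\delta\},
$$
which is also less than $\varepsilon$ if $\delta$ is small. These two estimates do not depend on $N$.

As $N\to\infty$, the value of $NJ\eta$ on $Z_A$ tends to $v_\eta(A)$. We count separately the original arrows, the added arrows leaving some $Z_A$, and the added arrows entering some $Z_B$. This shows that $\|(J\eta)s-J(\eta s)\|$ tends to
\begin{align*}
&\sum_{A,B}\widetilde\sigma(As\cap B)\,|v_\eta(A)-v_{\eta s}(B)|\\
&\qquad+\sum_A\widetilde\sigma(As\setminus W_L)\,|v_\eta(A)|+\sum_B\widetilde\sigma(B\setminus W_Ls)\,|v_{\eta s}(B)|.
\end{align*}
This sum equals $\|(v_\eta)s-v_{\eta s}\|$, which is less than $\varepsilon/2+2\delta<\varepsilon$. Hence the error in (2) is less than $\varepsilon$ for large $N$.
\end{proof}

\section{The Schwarz lemma for the Teichm\"uller norm}

The following estimate is the core of the paper. It uses only the action of $G$, so we state it for an arbitrary compact $G$-space.

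\begin{theorem}\label{schwarz}
Let $\Omega$ be a compact $G$-space. Let $\lambda\mapsto\psi_\lambda$ be a holomorphic map of $\Delta$ into $H(\Omega)$ such that $\psi_0=0$ and $(\psi_\lambda)_\omega\in T$ for all $\lambda\in\Delta$ and $\omega\in\Omega$. Then its derivative $\nu$ at the origin satisfies $\|\nu\|_T\leqslant1$.
\end{theorem}

We set up the proof and then divide it into lemmas. We have $\|\psi_\lambda\|_\infty\leqslant3$, and so all Taylor coefficients of $\psi_\lambda$, including $\nu$, have norm at most $3$. Theorem \ref{lifting} for the trivial group gives
\begin{equation}\label{bounded}
(\psi_\lambda)_\omega\in T_{|\lambda|}.
\end{equation}

We may assume that $\|\nu\|_T>0$. By Lemma \ref{quotient} and the Hahn--Banach theorem, there is a complex measure $m$ on $\Omega$ that annihilates the kernel of $P$ in $C(\Omega)$ and satisfies
$$
\|m\|=1,\qquad\int_\Omega\nu\,dm=\|\nu\|_T.
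$$
As $P$ is a projection, $\int u\,dm=\int Pu\,dm$ for all $u\in C(\Omega)$. Applying this to the function $\omega\mapsto u(\omega g)$, we get
$$
\int_\Omega u\,d(mg)=\int_\Omega\int_Gp(hg^{-1})u(\omega h)\,dh\,dm(\omega).
$$
Since translation is continuous in $L^1(G)$, the map $g\mapsto mg$ is continuous in the norm. Hence the closed linear span $E$ of $\{mg\mid g\in G\}$ is separable, and we have the identity of Bochner integrals
\begin{equation}\label{reproduce}
\int_Gp(h)\,(mh)\,dh=m.
\end{equation}

Let $F\subset G$ be a discrete group such that $S=F\backslash\D$ is the thrice-punctured sphere. Then $F$ is free of rank two and $S$ has finite area. Let $D_0\subset\D$ be a Borel set, contained in a closed Dirichlet polygon, that meets each $F$-orbit exactly once. Put $D=\{g\in G\mid g(0)\in D_0\}$. Then $G$ is the disjoint union of the sets $\gamma D$ $(\gamma\in F)$, and the Haar measure $|D|$ is finite. We fix a metric $d$ on $\Omega$ and apply Theorem \ref{model} to $F$, $\Omega$ and $E$.

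Let $Y_n$ be the quotient of $Z_n\times G$ by the relation $(z\gamma,g)\sim(z,\gamma g)$. It is a $G$-space under $[z,g]h=[z,gh]$. It has countably many orbits, each of the form $\Gamma\backslash G$ for a subgroup $\Gamma$ of $F$. We identify $Y_n$ with $Z_n\times D$ as a Borel space. The product of the counting measure and $dg$ is then $G$-invariant. There are a projection $Y_n\to S$, given by $[z,g]\mapsto Fg(0)$, and a Borel map
$$
\alpha_n:Y_n\to\Omega,\qquad\alpha_n[z,g]=a_n(z)g\quad(g\in D).
$$
The map $\alpha_n$ commutes with the rotations $e_\theta$, because $De_\theta=D$. It almost commutes with the rest of $G$ in the following sense.

\begin{lemma}\label{almost}
Let $A\subset S$ and $C\subset G$ be compact. Then $d(\alpha_n(yh),\alpha_n(y)h)\to0$ as $n\to\infty$, uniformly for $h\in C$ and for $y\in Y_n$ lying over $A$.
\end{lemma}

\begin{proof}
Write $y=[z,g]$ with $g\in D$, and write $gh=\gamma g_1$ with $\gamma\in F$ and $g_1\in D$. The elements $g$ and $g_1$ range over relatively compact sets, and so $\gamma$ ranges over a finite set. We have $\alpha_n(yh)=a_n(z\gamma)g_1$ and $\alpha_n(y)h=a_n(z)\gamma g_1$. The claim follows from Theorem \ref{model} (1) and the uniform continuity of the action on compact sets.
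\end{proof}

We now transplant the holomorphic disk to $Y_n$. Lemma \ref{almost} gives no uniform control in the cusps of $S$, and we avoid them by letting the parameter $\lambda$ decrease slowly to $0$ there. Functions on $S$ are also regarded as functions on $Y_n$ and on $G$.

\begin{lemma}\label{disk}
Let $0<r<1$. There is a continuous function $\chi:S\to[0,1]$ with mean value at least $r$ such that, for every sufficiently large $n$, some Beltrami differential $\kappa_n$ on $Y_n$ satisfies
$$
\|\kappa_n\|_\infty\leqslant1/r,\qquad P\kappa_n=P\big(\chi\cdot(\nu\circ\alpha_n)\big).
$$
\end{lemma}

\begin{proof}
Take $R$ and $\delta$ from Theorem \ref{local} for $k=r$. Choose $R'>R$ so that $18(1-\tanh^2(R'-R))\leqslant\delta/2$. Let $C_r$ be a Lipschitz constant of $\lambda\mapsto\psi_\lambda$ on $\{|\lambda|\leqslant r\}$. We fix $x_0\in S$ and put
$$
\chi(x)=\min\{1,\max\{0,2-\varepsilon\,d_S(x,x_0)\}\},
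$$
where $d_S$ is the hyperbolic distance. We take $\varepsilon>0$ so small that $C_r\varepsilon R'\leqslant\delta/12$ and that the mean value of $\chi$ with respect to the area is at least $r$. The closed $R'$-neighborhood $A$ of the support of $\chi$ is compact.

We define Beltrami differentials on $Y_n$ by
$$
\mu_\lambda(y)=\psi_{\chi(y)\lambda}(\alpha_n(y))\qquad(\lambda\in\Delta).
$$
The Taylor expansion of $\psi_\lambda$ shows that $\mu_\lambda$ is holomorphic in $\lambda$ with respect to the supremum norm. Moreover, $\mu_0=0$, and the derivative at the origin is $\chi\cdot(\nu\circ\alpha_n)$.

Let $|\lambda|\leqslant r$ and $y\in Y_n$. We compare $(\mu_\lambda)_y$ with $\psi'=(\psi_{\chi(y)\lambda})_{\alpha_n(y)}$, which lies in $T_r$ by \eqref{bounded}. Their values are
$$
(\mu_\lambda)_y(\zeta)=\psi_{\chi(yg_\zeta)\lambda}(\alpha_n(yg_\zeta)),\qquad\psi'(\zeta)=\psi_{\chi(y)\lambda}(\alpha_n(y)g_\zeta).
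$$
Let $\zeta\in B(0,R')$. If $y$ does not lie over $A$, both values are zero. Suppose that $y$ lies over $A$. Since $|\chi(yg_\zeta)-\chi(y)|\leqslant\varepsilon R'$, the change of the parameter contributes at most $\delta/12$ to the difference. The function $(\lambda,\omega)\mapsto\psi_\lambda(\omega)$ is uniformly continuous on $\{|\lambda|\leqslant r\}\times\Omega$. By Lemma \ref{almost}, the change of the point of $\Omega$ also contributes at most $\delta/12$, once $n$ exceeds a bound independent of $y$, $\zeta$ and $\lambda$. For such $n$, we have
$$
|(\mu_\lambda)_y-\psi'|\leqslant\delta/6\quad\text{on }B(0,R'),\qquad\|(\mu_\lambda)_y-\psi'\|_\infty\leqslant6.
$$
As $P\psi'=\psi'$, inequality \eqref{kernel} with $s=R'-R$ yields $|(P\mu_\lambda)_y-\psi'|\leqslant\delta$ on $B(0,R)$.

This holds for every $y$, and $g^*(P\mu_\lambda)_y=(P\mu_\lambda)_{yg}$. Hence $(P\mu_\lambda)_y$ is $(R,\delta)$-near $T_r$ whenever $|\lambda|\leqslant r$. Theorem \ref{local}, applied along radii, shows that $(P\mu_\lambda)_y\in T$ for $|\lambda|\leqslant r$.

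Choose a point $y$ in each $G$-orbit of $Y_n$, and let $\Gamma$ be its stabilizer. Then $\lambda\mapsto(P\mu_{r\lambda})_y$ is a holomorphic map of $\Delta$ into $T$ with $\Gamma$-invariant values. Theorem \ref{lifting} gives a $\Gamma$-invariant $\kappa$ with $\|\kappa\|_\infty\leqslant1/r$ and $P\kappa=\big(P(\chi\cdot(\nu\circ\alpha_n))\big)_y$. An invariant Borel representative of $\kappa$ defines $\kappa_n$ on the orbit of $y$.
\end{proof}

Next we transplant the measure $m$. We define $\xi_n\in L^1(Y_n)$ by
$$
\xi_n[z,g]=\frac1{|D|}\,J_n(mg^{-1})(z)\qquad(z\in Z_n,\ g\in D),
$$
so that $\|\xi_n\|_1\leqslant1$. By the invariance of the measure on $Y_n$, the operator
$$
P^*\xi(y)=\int_Gp(h)\xi(yh^{-1})\,dh
$$
satisfies $\int_{Y_n}(P^*\xi)u=\int_{Y_n}\xi\,Pu$ for $\xi\in L^1(Y_n)$ and bounded Borel functions $u$.

\begin{lemma}\label{test}
As $n\to\infty$, we have $\|P^*\xi_n-\xi_n\|_1\to0$. Moreover, if $\chi:S\to[0,1]$ is continuous with mean value $\bar\chi$, then
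$$
\int_{Y_n}\xi_n\,\chi\cdot(\nu\circ\alpha_n)\to\bar\chi\,\|\nu\|_T.
$$
\end{lemma}

\begin{proof}
For $g\in G$, put
$$
b_n(g)=\big\|\,|D|\,\xi_n[\,\cdot\,,g]-J_n(mg^{-1})\big\|_{\ell^1(Z_n)}.
$$
Write $g=\gamma g_1$ with $\gamma\in F$ and $g_1\in D$, and put $\eta=mg_1^{-1}$. Since $[z,g]=[z\gamma,g_1]$, we have
$$
b_n(g)=\|(J_n\eta)\gamma^{-1}-J_n(\eta\gamma^{-1})\|.
$$
Thus $b_n\leqslant2$, and $b_n\to0$ pointwise by Theorem \ref{model} (2). On the other hand, \eqref{reproduce} gives
$$
J_n(mg^{-1})=\int_Gp(h)\,J_n\big(m(gh^{-1})^{-1}\big)\,dh.
$$
It follows that
$$
\|P^*\xi_n-\xi_n\|_1\leqslant\frac1{|D|}\int_D\int_G|p(h)|\,b_n(gh^{-1})\,dh\,dg,
$$
and this tends to $0$ by dominated convergence.

For the second assertion, we write
$$
\int_{Y_n}\xi_n\,\chi\cdot(\nu\circ\alpha_n)=\frac1{|D|}\int_D\chi(g)\sum_{z\in Z_n}J_n(mg^{-1})(z)\,\nu(a_n(z)g)\,dg.
$$
The sum is bounded by $3$. By Theorem \ref{model} (3), it converges for each $g$ to
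$$
\int_\Omega\nu(\omega g)\,d(mg^{-1})(\omega)=\int_\Omega\nu\,dm=\|\nu\|_T.
$$
Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz}]
Fix $r\in(0,1)$, take $\chi$ and $\kappa_n$ from Lemma \ref{disk}, and put $\nu_n=\chi\cdot(\nu\circ\alpha_n)$. Since $P(\nu_n-\kappa_n)=0$, we have
$$
\int_{Y_n}\xi_n\nu_n=\int_{Y_n}\xi_n\kappa_n+\int_{Y_n}(\xi_n-P^*\xi_n)(\nu_n-\kappa_n).
$$
The absolute value of the right-hand side is at most
$$
1/r+(3+1/r)\|\xi_n-P^*\xi_n\|_1.
$$
Letting $n\to\infty$ and using Lemma \ref{test}, we obtain $r\|\nu\|_T\leqslant\bar\chi\|\nu\|_T\leqslant1/r$. The theorem follows as $r\to1$.
\end{proof}

\section{Coincidence of the Teichm\"uller and Kobayashi distances}

We return to a lamination $\LL$ and its unit tangent bundle $\Omega$. The tangent space of $T(\LL)$ at the base point is $H(\Omega)$. The Kobayashi norm $\|\nu\|_K$ of a tangent vector $\nu$ is the infimum of the numbers $t>0$ such that $\nu/t$ is the derivative at $0$ of a holomorphic disk centered at the base point. Both norms are defined at the other points by changing the base point.

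\begin{theorem}\label{main}
Let $\LL$ be a compact Riemann surface lamination whose leaves are hyperbolic. Then $d_K=d_T$ on $T(\LL)$, and the Kobayashi and Teichm\"uller norms agree on every tangent space.
\end{theorem}

\begin{proof}
Let $\mu\ne0$ be a smooth Beltrami differential. By \eqref{criterion}, the map $\lambda\mapsto[\lambda\mu/\|\mu\|_\infty]$ is a holomorphic disk, and its derivative at $0$ is $P\mu/\|\mu\|_\infty$. Hence $\|P\mu\|_K\leqslant\|\mu\|_\infty$, and $d_K([0],[\mu])\leqslant\artanh\|\mu\|_\infty$ if $\mu\in M(\LL)$. Taking infima and changing the base point, we get $\|\cdot\|_K\leqslant\|\cdot\|_T$ and $d_K\leqslant d_T$. Theorem \ref{schwarz} gives $\|\cdot\|_T\leqslant\|\cdot\|_K$.

It remains to show that every holomorphic map $\tau:\Delta\to T(\LL)$ is non-expanding for $d_T$. We claim that
\begin{equation}\label{pointwise}
\limsup_{\lambda\to\lambda_0}\frac{d_T(\tau(\lambda_0),\tau(\lambda))}{d_\D(\lambda_0,\lambda)}\leqslant1\qquad(\lambda_0\in\Delta).
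\end{equation}
After an automorphism of $\Delta$ and a change of the base point, we may assume that $\lambda_0=0$ and $\tau(0)=[0]$. Put $\psi_\lambda=\beta(\tau(\lambda))$, and let $\nu$ be its derivative at $0$. Given $\varepsilon>0$, Theorem \ref{schwarz} provides a smooth $\mu$ with $P\mu=\nu$ and $\|\mu\|_\infty\leqslant1+\varepsilon$. For small $\lambda$, put $\psi'_\lambda=\beta([\lambda\mu])$. By the Cauchy estimates, both $\psi_\lambda$ and $\psi'_\lambda$ equal $\lambda\nu+O(|\lambda|^2)$ in $H(\Omega)$. By \eqref{AW}, they are themselves smooth representatives of $\tau(\lambda)$ and $[\lambda\mu]$ when $\lambda$ is small. Hence $d_T([\lambda\mu],\tau(\lambda))=O(|\lambda|^2)$, and
$$
d_T([0],\tau(\lambda))\leqslant\artanh((1+\varepsilon)|\lambda|)+O(|\lambda|^2).
$$
This proves \eqref{pointwise}.

A map from an interval into a metric space is $1$-Lipschitz if its pointwise Lipschitz constant is at most $1$ at every point. Applying this to the geodesic segments of $\Delta$, we conclude that $\tau$ is non-expanding. Therefore $d_T\leqslant d_K$.
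\end{proof}

\begin{remark}\label{leafwise}
Let $\LL$ be the universal solenoid over a closed hyperbolic surface $X$, and let $\nu\ne0$ be a harmonic Beltrami differential on $X$, pulled back to $\LL$. Averaging over the profinite completion of $\pi_1(X)$ shows that the Teichm\"uller norm of $\nu$ on $\LL$ equals its norm on $X$. Every leaf is the universal cover of $X$, and by McMullen \cite{Mc} the norm of $\nu$ on this cover is strictly smaller. Thus the bound obtained from Theorem \ref{lifting} on the leaves alone does not bound $\|\nu\|_T$ with the sharp constant. The surfaces associated with $Y_n$ differ from the leaves in that they have loops corresponding to approximate returns of the leaves.
\end{remark}

Holomorphic maps do not increase the Kobayashi distance, so we obtain the following.

\begin{corollary}\label{isometry}
Let $\LL_1$ and $\LL_2$ be compact laminations by hyperbolic Riemann surfaces. Every holomorphic map $T(\LL_1)\to T(\LL_2)$ is non-expanding for the Teichm\"uller distances, and every biholomorphic map is an isometry.
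\end{corollary}

The distance $d_T$ was defined with smooth Beltrami coefficients. The theorem shows that much weaker regularity leads to the same distance.

\begin{corollary}\label{rough}
Let $\mu$ be a Beltrami differential on $\Omega$ with $0<\|\mu\|_\infty<1$ such that $\omega\mapsto\mu_\omega$ is continuous into $L^1(\D)$. For every $\varepsilon>0$, there is $\mu'\in M(\LL)$ such that $\|\mu'\|_\infty<\|\mu\|_\infty+\varepsilon$ and $\Psi(\mu'_\omega)=\Psi(\mu_\omega)$ for all $\omega\in\Omega$.
\end{corollary}

\begin{proof}
Put $k=\|\mu\|_\infty$ and fix $\lambda\in\Delta$. The boundary map of $f^{\lambda\mu_\omega/k}$ depends continuously on $\omega$ in the uniform topology \cite{AB}. The barycentric extension of Douady and Earle \cite{DE} is conformally natural, and it is continuous from the homeomorphisms of $\mathbb S$ to the diffeomorphisms of $\D$ with the $C^\infty$ topology. Hence the complex dilatations of the extensions form a smooth Beltrami differential on $\Omega$. Its norm is less than $1$ because $\Omega$ is compact. Let $\tau(\lambda)\in T(\LL)$ be its class. Then $\beta(\tau(\lambda))_\omega=\Psi(\lambda\mu_\omega/k)$, and $\tau$ is holomorphic by \eqref{criterion}. Theorem \ref{main} gives $d_T([0],\tau(k))\leqslant\artanh k$, which is the assertion.
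\end{proof}

Finally, let $q\geqslant2$ be an integer, and consider the inverse limit of the punctured disk under the covering $\zeta\mapsto\zeta^q$. This covering induces an automorphism of the inverse limit. The quotient by this automorphism is a compact lamination $\LL_q$ with hyperbolic leaves. Its Teichm\"uller space is Sullivan's Teichm\"uller space of uniformly asymptotically affine expanding circle maps of degree $q$ (see \cite{Su1,Su2} for $q=2$).

\begin{corollary}\label{expanding}
On the Teichm\"uller space $T(\LL_q)$ of expanding circle maps, the Teichm\"uller distance of the lamination equals the Kobayashi distance.
\end{corollary}

\end{document}
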